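\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\lmlt{\mathrm{LMlt}}
\def\Sg{\mathrm{Sg}}
\def\Z{\mathbb{Z}}
\def\ldiv{\backslash}
\def\PP{\textup{\textsf{P}}}
\def\PSPACE{\textup{\textsf{PSPACE}}}
\def\EXP{\textup{\textsf{EXPTIME}}}

\title{Left quasigroups and the complexity of Mal'cev conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We show that it is \EXP-complete to decide whether a finite algebra has a Mal'cev term. The same holds for majority, Pixley, near unanimity and cube terms, and for primality. This settles cases left open by Freese and Valeriote and by Horowitz. In fact, every non-trivial idempotent strong Mal'cev condition with a non-trivial finite model is \EXP-complete, already for groupoids. The proof uses a family of expanded left quasigroups in which every algebra with a Taylor term is primal. For left quasigroups, Mal'cev terms can be detected in polynomial time, and adding unary operations makes the problem \PSPACE-complete.

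\section{Introduction}

By a theorem of Mal'cev \cite{Mal}, a variety is congruence permutable exactly when it has a term $m$ such that
$$m(x,y,y)\approx x\approx m(y,y,x).$$
Many other properties of varieties have been described by the existence of terms. For instance, arithmetical varieties are those with a {\it Pixley term}, that is, a Mal'cev term which also satisfies $m(x,y,x)\approx x$ \cite{Pix}. For the variety generated by a finite algebra, conditions of this kind can be tested in exponential time by listing the term operations of a fixed arity.

Whether one can do better was studied by R. Freese and M. Valeriote in \cite{FV}. For {\it idempotent} algebras they found polynomial time tests for several conditions, including Mal'cev and majority terms. Further tests are given in \cite{Hor,KV,KZ}. For arbitrary finite algebras they proved the following.

\begin{theorem}\cite[Corollary 9.3]{FV}\label{FV}
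Each of the following properties of a finite algebra $A$ is \EXP-complete:
\begin{itemize}
\item[(i)] $A$ has a Taylor term.
\item[(ii)] $A$ generates a congruence modular variety.
\item[(iii)] $A$ generates a congruence distributive variety.
\end{itemize}
\end{theorem}

In \cite{Hor} J. Horowitz extended their construction to the conditions that can be witnessed by certain special operations, the constant-projection blends. These results do not cover Mal'cev, majority or Pixley terms, whose complexity remained open (see also \cite{Wil}). For cube terms and near unanimity terms of unspecified arity, A. Kazda and D. Zhuk obtained an \EXP\ upper bound \cite{KZ}.

The same question arises for the classical completeness properties. A finite algebra $A$ is called:
\begin{itemize}
\item[(i)] {\it primal} if every operation on $A$ is a term operation.
\item[(ii)] {\it Functionally complete} if every operation on $A$ is a polynomial operation.
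\item[(iii)] {\it Quasi-primal} if the ternary discriminator is a term operation.
\end{itemize}
Rosenberg's theorem \cite{Ros} characterizes primal algebras by forbidden invariant relations. The arity of these relations grows with $|A|$, so the theorem does not provide a fast test.

Our aim is to determine the complexity of all these problems. In Theorem \ref{main} we prove that {\it every} property lying between primality and the existence of a Taylor term is \EXP-hard. It follows that an idempotent strong Mal'cev condition is \EXP-complete unless it holds in all finite algebras or only in the one-element ones (Corollary \ref{trichotomy}). In particular, all the properties of finite algebras named above are \EXP-complete (Corollary \ref{list}). Since $\PP\neq\EXP$, none of them has a polynomial time test. In Theorem \ref{groupoids} we show that the classification of idempotent strong Mal'cev conditions is the same for algebras with a single binary operation.

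The proof uses a collapse like one found by M. Bonatto and S. Fioravanti \cite{BF}, and adapts their argument on rightmost variables. They showed that for left quasigroups a whole interval of Mal'cev classes collapses, because of the following alternative. Either terms act on the orbits of the left multiplication group as projections onto their {\it rightmost variable}, and no non-trivial Mal'cev condition holds, or this group is always transitive, and there is a Mal'cev term. We add operations to a left quasigroup with many orbits so that an alternative of this kind survives and the collapse reaches primality (Theorem \ref{collapse}). Transitivity on each orbit produces the term operations on one side of the alternative, and rightmost variables produce a projection algebra on the other. Which side occurs is determined by a generation problem. The plan of reducing from such a problem, through an operation that is useful only after the target has been generated, comes from \cite{FV}.

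We also locate where the hardness begins. The criterion of \cite[Corollary 3.3]{BF} for finite idempotent left quasigroups is extended to all finite left quasigroups in Theorem \ref{local}, and this yields a polynomial time test. Expansions by unary operations are treated in Theorem \ref{pspace}. Table \ref{summary} collects these results. Our hard instances are not idempotent, so the open questions about idempotent inputs, such as the complexity of minority terms \cite{KOVZ}, are not affected.

\begin{table}[ht]
\caption{Testing for a Mal'cev, majority or Pixley term.}\label{summary}
\begin{tabular}{|l|c|c|}
\hline
Input & Complexity & Reference\\
\hline
Left quasigroups & in \PP & \ref{in P}\\
Left quasigroups with unary operations & \PSPACE-complete & \ref{pspace}\\
Groupoids & \EXP-complete & \ref{groupoids}\\
Arbitrary algebras & \EXP-complete & \ref{list}\\
\hline
\end{tabular}
\end{table}

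\subsection*{Notation and terminology}

Our general reference for universal algebra is \cite{UA}. Signatures are finite, and distinguished constants are treated as unary operations. A finite algebra is given as input by the tables of its basic operations. Reductions are polynomial time many-one reductions. The subalgebra generated by $X$ is denoted by $\Sg(X)$.

A {\it polynomial} of $A$ is a term in which elements of $A$ may occur as constants. Variables and constants have {\it depth} $0$, and the depth of $f(u_1,\ldots,u_k)$ is one more than the largest depth of the $u_j$. A polynomial $f$ is {\it idempotent} if $f(a,\ldots,a)=a$ for every $a\in A$.

A {\it strong Mal'cev condition} is a finite set $\Sigma$ of identities. An algebra {\it satisfies} $\Sigma$ if the operation symbols of $\Sigma$ can be interpreted by term operations so that the identities hold. We say that $\Sigma$ is:
\begin{itemize}
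\item[(i)] {\it idempotent} if it implies $f(x,\ldots,x)\approx x$ for each of its symbols $f$.
\item[(ii)] {\it Trivial} if it is satisfied by projections on a two-element set, and hence by every algebra.
\item[(iii)] {\it Proper} if it is idempotent, non-trivial and satisfied by some finite algebra with at least two elements.
\end{itemize}
An algebra has a Taylor term if and only if it satisfies a non-trivial idempotent strong Mal'cev condition \cite{Tay}, and this can be taken as the definition. If $\Sigma$ is satisfied by an algebra of size $q$, then it is satisfied by the powers of that algebra, and so by every primal algebra whose size is a power of $q$.

\section{Left quasigroups}

An algebra $(Q,*,\ldiv)$ is a {\it left quasigroup} if, for every $a\in Q$, the map $L_a\colon b\mapsto a*b$ is a permutation with inverse $b\mapsto a\ldiv b$. These permutations generate the {\it left multiplication group} $\lmlt(Q)$, whose orbits we call the {\it orbits of $Q$}. If there is just one orbit, $Q$ is {\it connected}. If every subalgebra is connected, $Q$ is {\it superconnected}. We write $\mathcal{P}_n$ for the $n$-element left quasigroup with $a*b=b$. For terms $u$ and $w$ we put $L_u(w)=u*w$ and $L_u^{-1}(w)=u\ldiv w$.

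\begin{theorem}\cite[Theorems 3.2 and 3.5]{BF}\label{BF}
For a variety $\mathcal{V}$ of left quasigroups the following are equivalent:
\begin{itemize}
\item[(i)] $\mathcal{V}$ has a Mal'cev term.
\item[(ii)] $\mathcal{V}$ has a Taylor term.
\item[(iii)] $\mathcal{P}_2\notin\mathcal{V}$.
\item[(iv)] All members of $\mathcal{V}$ are superconnected.
\end{itemize}
Moreover, if $\mathcal{V}$ is congruence meet-semidistributive, then it is arithmetical.
\end{theorem}

A finite superconnected left quasigroup need not have a Mal'cev term. An example is $\Z_2$ with $a*b=b+1$, whose square is not connected \cite{Super}. We show that the square always detects the failure. The proof is a local-to-global argument as in \cite{Hor,KV}, where the invertibility of left multiplications replaces idempotence.

\begin{theorem}\label{local}
Let $Q$ be a finite left quasigroup. The following are equivalent:
\begin{itemize}
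\item[(i)] $Q$ has a Mal'cev term.
\item[(ii)] $Q^2$ is superconnected.
\item[(iii)] For all $a,b\in Q$, the subalgebra of $Q^2$ generated by $(a,a)$ and $(a,b)$ is connected.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{BF} gives (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is immediate.

(iii) $\Rightarrow$ (i) By a {\it word} we mean an expression
$$W(x,y)=L_{u_1(x,y)}^{k_1}\cdots L_{u_n(x,y)}^{k_n},$$
where $n\geq 0$, the $u_j$ are terms and $k_j=\pm1$. Thus $W(a,b)\in\lmlt(Q)$ for $a,b\in Q$. Call $W$ {\it normal} if $W(c,c)=1$ for every $c\in Q$.

Let $a,b\in Q$. By (iii) there is a word $U$ with $U(a,a)(a)=a$ and $U(a,b)(a)=b$. Then
$$W_{a,b}(x,y)=U(x,y)\,U(x,x)^{-1}$$
is normal and $W_{a,b}(a,b)(a)=b$.

Choose a normal word $V$ for which the set
$$E(V)=\{(c,d)\in Q^2\,:\,V(c,d)(c)=d\}$$
is as large as possible. Suppose that $(c,b)\notin E(V)$. Let $a=V(c,b)(c)$ and
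$$V'(x,y)=W_{a,b}\big(V(x,y)(x),\,y\big)\,V(x,y).$$
Since $V$ and $W_{a,b}$ are normal, $V'$ is normal and $E(V)\subseteq E(V')$. Also $V'(c,b)(c)=W_{a,b}(a,b)(a)=b$, which contradicts the choice of $V$. So $E(V)=Q^2$, and $m(x,y,z)=V(y,x)(z)$ is a Mal'cev term.
\end{proof}

In the presence of a Mal'cev term, Pixley terms can be found locally too. The first two compositions in the next proof are the usual ones for local Mal'cev terms, see \cite[Section 4]{KOVZ}.

\begin{lemma}\label{pixley}
Let $A$ be a finite algebra with a Mal'cev term $m$. Then $A$ has a Pixley term if and only if for all $a,c\in A$ there is a term $u$ such that
\begin{equation}\label{local pixley}
u(a,c,a)=u(c,c,a)=u(a,c,c)=a,\qquad u(c,c,c)=c.
\end{equation}
\end{lemma}

\begin{proof}
A Pixley term satisfies \eqref{local pixley}. Conversely, given $u$ as in \eqref{local pixley}, let
\begin{align*}
v(x,y,z)&=m(u(x,y,z),u(y,y,z),z),\\
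m_{a,c}(x,y,z)&=m(x,v(x,y,y),v(x,y,z)).
\end{align*}
Then $v(y,y,z)\approx z$ and $v(a,c,a)=v(a,c,c)=a$. Hence $m_{a,c}$ is a Mal'cev term with $m_{a,c}(a,c,a)=a$.

Choose a Mal'cev term $p$ for which $E(p)=\{(a,b):p(a,b,a)=a\}$ is as large as possible, and let $w(x,y,z)=p(x,p(x,y,z),z)$. We have $w(x,y,y)\approx y\approx w(y,y,z)$, and $w(a,b,a)=a$ for $(a,b)\in E(p)$. Suppose that $(a,b)\notin E(p)$ and let $c=w(a,b,a)$. Then $p'(x,y,z)=m_{a,c}(x,w(x,y,z),z)$ is a Mal'cev term and $E(p')$ contains $E(p)\cup\{(a,b)\}$, a contradiction. So $p$ is a Pixley term.
\end{proof}

\begin{corollary}\label{in P}
For finite left quasigroups, the existence of each of the following can be decided in polynomial time: a Taylor term, a Mal'cev term, a majority term, a Pixley term.
\end{corollary}

\begin{proof}
By Theorem \ref{BF} the first two conditions are equivalent, and so are the last two. Theorem \ref{local}(iii) requires the orbits of $|Q|^2$ subalgebras of $Q^2$. Once a Mal'cev term is known to exist, Lemma \ref{pixley} requires $|Q|^2$ membership tests in $3$-generated subalgebras of $Q^4$.
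\end{proof}

\section{Mal'cev classes of expanded left quasigroups}

An {\it expanded left quasigroup} is a left quasigroup with additional basic operations. Its orbits are those of the underlying left quasigroup. Every polynomial $f$ of such an algebra has a unique expression
$$f=L_{u_1}^{k_1}\cdots L_{u_n}^{k_n}(f_R),\qquad n\geq0,\quad k_j=\pm1,$$
in which the $u_j$ are polynomials and $f_R$ is a variable, a constant, or a polynomial whose outermost symbol is neither $*$ nor $\ldiv$. We call $f_R$ the {\it rightmost subterm} of $f$. At every input, the values of $f$ and $f_R$ lie in the same orbit. The argument on rightmost variables in \cite[Section 3]{BF} now takes the following form.

\begin{lemma}\label{rightmost}
Let $A$ be an expanded left quasigroup with at least two orbits. If a strong Mal'cev condition $\Sigma$ is satisfied by polynomials of $A$ whose rightmost subterms are variables, then $\Sigma$ is trivial.
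\end{lemma}

\begin{proof}
These polynomials preserve the partition into orbits and induce projections on the set of orbits. The induced operations satisfy $\Sigma$.
\end{proof}

Let $\tau$ be a signature. A {\it $\tau$-instance} $I$ consists of finite $\tau$-algebras $B_1,\ldots,B_h$, where $h\geq2$, and two elements $s=(s_1,\ldots,s_h)$ and $t=(t_1,\ldots,t_h)$ of $B=B_1\times\cdots\times B_h$, such that
\begin{equation}\label{fresh}
s_1\neq t_1\quad\text{and}\quad s_1\text{ is not a value of any basic operation of }B_1.
\end{equation}
The instance is {\it positive} if $t\in\Sg(s)$. In that case $r(I)$ denotes the least depth of a unary $\tau$-term $p$ with $p(s)=t$. Otherwise we set $r(I)=\infty$.

Fix $I$ and an integer $N>|B_1|+\cdots+|B_h|$. In particular $N\geq3$. We identify $B_1,\ldots,B_h$ with pairwise disjoint subsets of $\Z_N\setminus\{0\}$. Let $D$ be the $\tau$-algebra on $\Z_N$ in which $f^D(d_1,\ldots,d_k)$ is computed in $B_i$ if all the arguments belong to the same $B_i$, and is $0$ otherwise. Define $\hat s,\hat t\colon \Z_N\to\Z_N$ by $\hat s(v)=s_i$ and $\hat t(v)=t_i$ for $v\in B_i$, and $\hat s(v)=\hat t(v)=0$ if $v$ belongs to no $B_i$. Define $\delta\colon\Z_N\to\Z_N$ by $\delta(0)=1$ and $\delta(v)=0$ for $v\neq0$.

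The algebra $A=A(I,N)$ has universe $\Z_N\times\Z_N$ and the basic operations
\begin{align*}
(d,v)*(e,w)&=(e,\,w+v),\\
(d,v)\ldiv(e,w)&=(e,\,w-v),\\
f((d_1,v_1),\ldots,(d_k,v_k))&=(f^D(d_1,\ldots,d_k),\,0)\qquad\text{for } f\in\tau,\\
\sigma(d,v)&=(\hat s(v),\,d),\\
\kappa(d,v)&=\begin{cases}(v,\,\delta(v))&\text{if } d=\hat t(v),\\ (0,\,\delta(v))&\text{otherwise.}\end{cases}
\end{align*}
We write $\pi(d,v)=d$ and $\rho(d,v)=v$. The underlying left quasigroup of $A$ is $\mathcal{P}_N\times\Z_N$, and its orbits are the $N$ fibers of $\pi$. The operation $\kappa$ turns the position of an element inside its orbit into the name of a new orbit, provided that the present orbit is the one prescribed by $t$.

We first show that the term operations of $A$ can be modified at will inside the orbits, whatever the instance is.

\begin{proposition}\label{saturation}
Let $u,g\colon A^n\to A$ satisfy $\pi u=\pi g$. If $u$ is a term operation of $A$, then so is $g$.
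\end{proposition}

\begin{proof}
Let $\mathcal{F}$ be the set of all maps $\rho w\colon A^n\to\Z_N$, where $w$ is an $n$-ary term operation. Applying $*$, $\ldiv$ and $\kappa$, we see that $\mathcal{F}$ is closed under sums, under differences and under $\varphi\mapsto\delta(\varphi)$. Hence it contains $0$, then $\delta(0)=1$, and then all constant maps. It also contains the $2n$ coordinate maps $\rho x_j$ and $\pi x_j=\rho\sigma(x_j)$. Therefore it contains the characteristic functions
$$\delta(\rho x_j-c),\qquad \delta(\pi x_j-c)\qquad (c\in\Z_N).$$
If $\varphi,\psi\in\mathcal{F}$ take values in $\{0,1\}$, then $\varphi\cdot\psi=\delta(\varphi+\psi-2)\in\mathcal{F}$, because $N\geq3$. So $\mathcal{F}$ contains the characteristic function of each point of $A^n$. Taking sums, it contains every map $A^n\to\Z_N$.

Choose a term operation $w$ with $\rho w=\rho g-\rho u$. Then $g=L_w(u)$.
\end{proof}

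On the other hand, an idempotent polynomial cannot get rid of its rightmost variable without generating $t$.

\begin{proposition}\label{depth}
If $f$ is an idempotent polynomial of $A$ of depth at most $r(I)$, then $f_R$ is a variable.
\end{proposition}

\begin{proof}
For a unary polynomial $u$ let
$$\overline{u}=\big(\pi u(s_1,0),\ldots,\pi u(s_h,0)\big)\in D^h.$$
We claim that if $u$ has depth at most $r(I)$ and $\overline u\in B$, then the outermost symbol of $u$ is not $\kappa$, and $\overline u=p(s)$ for a $\tau$-term $p$ whose depth is at most that of $u$. We use induction on the depth of $u$.
\begin{itemize}
\item[(a)] If $u$ is the variable, then $\overline u=s$. If $u$ is a constant, then all entries of $\overline u$ are equal. This is impossible, as $B_1\cap B_2=\emptyset$.
\item[(b)] If $u=u_1*u_2$ or $u=u_1\ldiv u_2$, then $\overline u=\overline{u_2}$ and the inductive hypothesis applies.
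\item[(c)] Let $u=g(u_1,\ldots,u_k)$ with $g\in\tau$. A value of $g^D$ lies in $B_i$ only if all the arguments lie in $B_i$. Thus each $\overline{u_j}$ belongs to $B$, and $\overline{u_j}=p_j(s)$ by induction. We take $p=g(p_1,\ldots,p_k)$.
\item[(d)] Let $u=\sigma(w)$. The only value of $\hat s$ in $B_i$ is $s_i$, so $\overline u=s$.
\item[(e)] Let $u=\kappa(w)$ and $w(s_i,0)=(d_i,v_i)$. The element $\pi\kappa(d_i,v_i)$ lies in $B_i$, so it is not $0$. Hence it equals $v_i$, and $d_i=\hat t(v_i)=t_i$. This holds for every $i$, so $\overline w=t\in B$. By induction $t=p(s)$ for a $\tau$-term $p$ of depth less than $r(I)$, a contradiction.
\end{itemize}
This proves the claim.

Now let $u(x)=f_R(x,\ldots,x)$. Since $f$ is idempotent and $\pi f=\pi f_R$, we have
$$\pi u(d,v)=d\qquad\text{for every }(d,v)\in A.$$
In particular $u$ is not a constant, and $\pi u$ takes the values $s_1$ and $t_1$. By \eqref{fresh}, no basic operation of $D$ takes the value $s_1$, and $\hat s$ does not take the value $t_1$. So the outermost symbol of $u$ is not in $\tau$ and is not $\sigma$. Finally $\overline u=s\in B$, so by the claim it is not $\kappa$. Therefore $f_R$ is a variable.
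\end{proof}

For the algebras $A(I,N)$, everything between a Taylor term and primality collapses to a single property.

\begin{theorem}\label{collapse}
Let $A=A(I,N)$. The following are equivalent:
\begin{itemize}
\item[(i)] $A$ is primal.
\item[(ii)] $A$ has a Mal'cev term.
\item[(iii)] $A$ has a Taylor term.
\item[(iv)] Some non-trivial idempotent strong Mal'cev condition is satisfied by polynomials of $A$.
\item[(v)] $A$ has an idempotent polynomial whose rightmost subterm is not a variable.
\item[(vi)] $I$ is positive.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) hold for every finite algebra. Lemma \ref{rightmost} gives (iv) $\Rightarrow$ (v), and Proposition \ref{depth} gives (v) $\Rightarrow$ (vi).

(vi) $\Rightarrow$ (i) Let $p$ be a unary $\tau$-term with $p(s)=t$. Since $p^D(s_i)=t_i$ and $p^D(0)=0$, we have $p^D\circ\hat s=\hat t$. Let $g\colon A^n\to A$ be any operation and put $\varphi=\pi g$. By Proposition \ref{saturation}, applied to the projection $x_1$, the map
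$$u=(\pi x_1,\ \varphi)$$
is a term operation. The term operation $p(\sigma(u))$ has first component $p^D\circ\hat s\circ\varphi=\hat t\circ\varphi$. By the same proposition,
$$w=(\hat t\circ\varphi,\ \varphi)$$
is a term operation. The definition of $\kappa$ gives $\pi\kappa(w)=\varphi=\pi g$. A third application of Proposition \ref{saturation} shows that $g$ is a term operation.
\end{proof}

A finite idempotent algebra with a Mal'cev term has one that is computed by a circuit of polynomial size \cite[Section 4]{KOVZ}. This fails without idempotence.

\begin{example}
Let $\ell_1,\ldots,\ell_h$ be the first $h$ primes. Let $B_i=\{b_0,\ldots,b_{\ell_i}\}$ have one unary operation, which sends $b_j$ to $b_{j+1}$ for $j<\ell_i$ and $b_{\ell_i}$ to $b_1$. With $s_i=b_0$ and $t_i=b_{\ell_i}$ we obtain a positive instance with $r(I)=\ell_1\cdots\ell_h\geq h!$. By Chebyshev's bound we can take $N=O(h^2\log h)$. The algebra $A=A(I,N)$ is a primal left quasigroup with three unary operations, and $|A|^{1/4}=O(h\sqrt{\log h})$. By Lemma \ref{rightmost} and Proposition \ref{depth}, each of its Mal'cev terms has depth greater than $h!$. For large $h$ this exceeds $2^{|A|^{1/4}}$.
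\end{example}

\section{The complexity of Mal'cev classes}

We use two known hardness results.

\begin{theorem}\label{known}
The following hold:
\begin{itemize}
\item[(i)] \cite{Kozik} There is a finite algebra $K$ for which it is \EXP-complete to decide, given $a_1,\ldots,a_m,b\in K^h$, whether $b\in\Sg(a_1,\ldots,a_m)$.
\item[(ii)] \cite{Kozen} It is \PSPACE-complete to decide whether a given list of deterministic finite automata over a two-letter alphabet accept a common word.
\end{itemize}
\end{theorem}

\begin{lemma}\label{instances}
Deciding whether a $\tau$-instance is positive is:
\begin{itemize}
\item[(i)] \EXP-hard for a signature $\tau$ in which one symbol is binary and the others are unary.
\item[(ii)] \PSPACE-hard for a signature $\tau$ of unary symbols.
\end{itemize}
\end{lemma}

\begin{proof}
In both constructions the algebras have an element $\bot$, and every value of an operation that we do not specify is $\bot$. Repeating a coordinate or an automaton, we may assume that $h\geq2$.

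(i) Let $K,a_1,\ldots,a_m,b$ be as in Theorem \ref{known}(i), with $m\geq 1$, and let $k$ be the largest arity of a basic operation of $K$. The universe of $B_i$ is the disjoint union of $\{1,\ldots,m\}$, $\{\bot\}$ and the set of non-empty strings over $K$ of length at most $k$. We identify $K$ with the strings of length one. The binary operation $\circ$ concatenates two strings whose total length is at most $k$. Each $\ell$-ary basic operation $f$ of $K$ gives a unary operation that sends the string $c_1\ldots c_\ell$ to $f(c_1,\ldots,c_\ell)$. There are two more unary operations: one sends $j$ to $j+1$ for $1\leq j<m$, and the other sends $j$ to the $i$-th entry of $a_j$ for $1\leq j\leq m$.

Let $s=(1,\ldots,1)$ and $t=b$. Then \eqref{fresh} holds. The subalgebra $\Sg(s)$ consists of the tuples $(j,\ldots,j)$, the tuple $(\bot,\ldots,\bot)$, and the products $c_1\circ\cdots\circ c_\ell$ of at most $k$ elements of the subalgebra of $K^h$ generated by $a_1,\ldots,a_m$. So the instance is positive if and only if $b\in\Sg(a_1,\ldots,a_m)$.

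(ii) The universe of $B_i$ consists of the states of the $i$-th automaton and three new elements $s_i,t_i,\bot$. The two letters act on the states as in the automaton. A third operation sends $s_i$ to the initial state, and a fourth sends every accepting state to $t_i$. Then \eqref{fresh} holds. A term sends $s_i$ to $t_i$ exactly when it applies the third operation, then a word accepted by the $i$-th automaton, and then the fourth operation.
\end{proof}

\begin{theorem}\label{main}
Let $q\geq2$ and let $\mathcal{C}$ be a class of finite algebras such that:
\begin{itemize}
\item[(i)] every primal algebra whose size is a power of $q$ belongs to $\mathcal{C}$.
\item[(ii)] Every member of $\mathcal{C}$ has polynomials satisfying a non-trivial idempotent strong Mal'cev condition.
\end{itemize}
Then membership in $\mathcal{C}$ is \EXP-hard, already for algebras in a fixed signature. For left quasigroups expanded by unary operations it is \PSPACE-hard.
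\end{theorem}

\begin{proof}
Let $\tau$ be one of the two signatures of Lemma \ref{instances}. Given a $\tau$-instance $I$, let $N$ be the least power of $q$ greater than $|B_1|+\cdots+|B_h|$. The algebra $A(I,N)$ has $N^2$ elements and a fixed number of operations, all at most binary. Its tables can therefore be written in polynomial time. By Theorem \ref{collapse}, it belongs to $\mathcal{C}$ if and only if $I$ is positive. If $\tau$ is unary, then so are all the operations of $A(I,N)$ other than $*$ and $\ldiv$.
\end{proof}

\begin{corollary}\label{trichotomy}
Let $\Sigma$ be an idempotent strong Mal'cev condition. Exactly one of the following holds:
\begin{itemize}
\item[(i)] every finite algebra satisfies $\Sigma$.
\item[(ii)] A finite algebra satisfies $\Sigma$ only if it has one element.
\item[(iii)] It is \EXP-complete to decide whether a finite algebra satisfies $\Sigma$.
\end{itemize}
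\end{corollary}

\begin{proof}
The cases exclude each other, since $\PP\neq\EXP$. If (i) and (ii) fail, then $\Sigma$ is proper. Let $q\geq2$ be the size of a finite algebra satisfying $\Sigma$. Theorem \ref{main} applies to the class of all finite algebras satisfying $\Sigma$. For the upper bound, an algebra $A$ has at most $|A|^{|A|^k}$ term operations of arity $k$. For fixed $k$ they can be listed in exponential time, and then all the interpretations of the symbols of $\Sigma$ can be tried.
\end{proof}

\begin{corollary}\label{list}
Each of the following properties of a finite algebra is \EXP-complete:
\begin{itemize}
\item[(i)] having a Mal'cev term; a majority term; a minority term; a Pixley term.
\item[(ii)] Having a $k$-ary near unanimity term, for fixed $k\geq3$; a $k$-edge term, for fixed $k\geq2$.
\item[(iii)] Having a near unanimity term of some arity; a cube term of some dimension.
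\item[(iv)] Being primal; being quasi-primal; being functionally complete; having a Mal'cev polynomial.
\end{itemize}
\end{corollary}

\begin{proof}
Each property holds in all primal algebras and implies condition (ii) of Theorem \ref{main}. For quasi-primality, note that the discriminator is a Mal'cev operation. So each property is \EXP-hard. The upper bound is given by Corollary \ref{trichotomy} for (i) and (ii), and it is proved in \cite{KZ} for (iii). For (iv) it suffices to list the ternary term or polynomial operations, because every operation on a finite set is a composition of binary ones \cite{Sie}.
\end{proof}

\subsection{Left quasigroups with unary operations}

The second lower bound in Theorem \ref{main} is sharp too. The reason is that left multiplication groups of subpowers have short chains of subgroups.

\begin{theorem}\label{pspace}
For finite left quasigroups expanded by unary operations, primality and every proper strong Mal'cev condition are \PSPACE-complete.
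\end{theorem}

\begin{proof}
Hardness follows from Theorem \ref{main}. For the upper bound, let $A$ be such an algebra and let $X\subseteq A^n$. Given $c_1,\ldots,c_j\in A^n$, let
$$H_j=\langle L_{c_1},\ldots,L_{c_j}\rangle\leq\mathrm{Sym}(A)^n,$$
and let $S_j$ be the closure of $X$ under $H_j$ and the unary basic operations. Start with $j=0$. As long as some $c\in S_j$ has $L_c\notin H_j$, set $c_{j+1}=c$. Each step at least doubles the order of the group, so the process stops with $j\leq n\log_2(|A|!)$. At that point $S_j$ is closed under $*$ and $\ldiv$, and hence $S_j=\Sg(X)$.

An element of $S_i$ can be reached from an element of $X$ by applying, one at a time, unary basic operations and the maps $L_{c_1}^{\pm1},\ldots,L_{c_i}^{\pm1}$. So a nondeterministic machine can produce $c_1,c_2,\ldots$, and finally any prescribed element of $\Sg(X)$, while storing only this list and one more tuple. Every tuple it produces lies in $\Sg(X)$. By Savitch's theorem \cite{Sav}, membership in $\Sg(X)$ is decidable in polynomial space.

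For fixed $k$, take $n=|A|^k$ and let $X$ be the set of $k$-ary projections. We can then decide in polynomial space whether a given $k$-ary table is a term operation. It remains to run through all the tables for the symbols of the Mal'cev condition, or through all the binary tables in the case of primality.
\end{proof}

\subsection{Mal'cev classes of groupoids}

Let $Y=\{0,\ldots,M-1\}$ and
$$y\diamond z=\max(y,z)+1 \pmod M.$$
The groupoid $(Y,\diamond)$ is primal by a theorem of Webb \cite{Webb}. We use its elements to select the operations of another algebra.

Let $A$ be a finite algebra with binary basic operations $f_1,\ldots,f_k$, where unary operations are allowed by adding a dummy variable. Let $M\geq k+2$, and put $f_y(a,b)=b$ for $y\in Y\setminus\{1,\ldots,k\}$. In particular, $f_0$ and $f_{M-1}$ are the second projection. The groupoid $G=G(A,M)$ has universe $Y\times A$ and multiplication
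$$(y,a)\cdot(z,b)=(y\diamond z,\ f_y(a,b)).$$

\begin{proposition}\label{transfer}
Let $\Sigma$ be an idempotent strong Mal'cev condition. The following are equivalent:
\begin{itemize}
\item[(i)] $G(A,M)$ satisfies $\Sigma$.
\item[(ii)] Both $(Y,\diamond)$ and $A$ satisfy $\Sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii) The groupoid $(Y,\diamond)$ is a homomorphic image of $G$, so it satisfies $\Sigma$. By induction on a term $w$, for fixed $y_1,\ldots,y_n\in Y$ the second component of $w((y_1,a_1),\ldots,(y_n,a_n))$ is a term operation of $A$ in $a_1,\ldots,a_n$. Hence the idempotent term operations of $G$, which preserve $\{0\}\times A$, act on this set as term operations of $A$. So $A$ satisfies $\Sigma$.

(ii) $\Rightarrow$ (i) Fix $n$. Let $\mathcal{Y}$ be the set of maps $G^n\to Y$ that depend only on the $Y$-components of the arguments. Let $\mathcal{U}$ be the set of second components of the $n$-ary term operations of $G$. Since $(Y,\diamond)$ is primal, every member of $\mathcal{Y}$ is the first component of a term operation of $G$.

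We claim that $(g,u)$ is a term operation for all $g\in\mathcal{Y}$ and $u\in\mathcal{U}$. Let $w_0$ be a term operation with second component $u$. For $1\leq j\leq M$ choose a term operation $e_j$ whose first component is $M-1$ at the inputs where $j\leq M-g$, and $0$ at the other inputs. Put $w_j=e_j\cdot w_{j-1}$. Since $f_0$ and $f_{M-1}$ are the second projection, every $w_j$ has second component $u$. Moreover,
$$(M-1)\diamond z=0\qquad\text{and}\qquad 0\diamond z=z+1 \pmod M.$$
Consider an input at which $g$ takes the value $y$. After the first $M-y\geq1$ steps the first component is $0$, and after the remaining $y$ steps it is $y$. Thus $w_M=(g,u)$, as claimed.

If $u,u'\in\mathcal{U}$ and $y\in Y$, then by the claim $(y,u)\cdot(y,u')$ is a term operation. Its second component is $f_y(u,u')$. So $\mathcal{U}$ is closed under $f_1,\ldots,f_k$, and it contains the $A$-components of the variables. Using the claim again, the componentwise product of any operation on $Y$ and any term operation of $A$ of the same arity is a term operation of $G$. The products of the operations witnessing $\Sigma$ in $Y$ and in $A$ then witness $\Sigma$ in $G$.
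\end{proof}

\begin{theorem}\label{groupoids}
Let $\Sigma$ be a proper strong Mal'cev condition. It is \EXP-complete to decide whether a finite groupoid satisfies $\Sigma$. In particular, it is \EXP-complete to decide whether a finite groupoid generates a congruence permutable variety.
\end{theorem}

\begin{proof}
Let $q\geq2$ be the size of a finite algebra satisfying $\Sigma$, let $\tau$ be as in Lemma \ref{instances}(i), and choose $N$ as in the proof of Theorem \ref{main}. The algebras $A(I,N)$ have a fixed number $k$ of basic operations, all at most binary. Fix a power $M\geq k+2$ of $q$. Then the primal groupoid $(Y,\diamond)$ satisfies $\Sigma$. By Proposition \ref{transfer} and Theorem \ref{collapse}, the groupoid $G(A(I,N),M)$ satisfies $\Sigma$ if and only if $I$ is positive. It has $MN^2$ elements and its table is computable in polynomial time. The upper bound is contained in Corollary \ref{trichotomy}.
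\end{proof}

\end{document}
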